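\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[equation]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Discrete orders by comparison of powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linnell, Rhemtulla and Rolfsen proved that an orderable group admits a
discrete order exactly when its center has an isolated infinite cyclic
subgroup $\langle z\rangle$.  Their argument rests on the orderability
of the quotient by the center.  We give a direct proof that uses no
structure theory: the sign of an element $g$ in the new order is found
by comparing one power of $g$ with one power of $z$ in the old order.
When $z$ is not central, the same rule yields their theorem on
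discrete right orders, under a weaker hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{right order} on a group $G$ is a total order preserved by all
right multiplications.  We call it simply an \emph{order} if left
multiplications preserve it too, and a group that has an order is
\emph{orderable}.  Right orders correspond to \emph{positive cones},
that is, to subsets $P$ such that
\begin{enumerate}
\item $PP\subseteq P$, and
\item $G$ is the disjoint union of $P$, $\{1\}$ and $P^{-1}$.
\end{enumerate}
The correspondence is given by $g<h\iff hg^{-1}\in P$, and orders are
the right orders whose cones are invariant under conjugation.  A right
order is \emph{discrete} if its positive cone has a least element.

In an ordered group, inequalities may be multiplied together and
inversion reverses them.  In particular $g\mapsto g^n$ is strictly
increasing for each $n>0$, so roots are unique when they exist.

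A subgroup is \emph{convex} if it contains everything lying between
two of its elements.  The convex subgroups form a chain, and we write
$E\rightarrowtail F$ for a \emph{jump}, meaning a pair of consecutive
members of this chain.  A subgroup $H$ is \emph{isolated} in $G$ if no
element of $G\setminus H$ has a positive power in $H$.  The following
observation is essentially \cite[Lemma 1.1]{LRR}.

\begin{Lem}\label{Lleast}
Let $z$ be the least positive element of a right-ordered group.  Then
$\langle z\rangle$ is convex and isolated, and
$1\rightarrowtail\langle z\rangle$ is a jump.
\end{Lem}

\begin{proof}
If $z^n<g<z^{n+1}$, then $1<gz^{-n}<z$, which is impossible.  So
$\langle z\rangle$ is convex.  It is isolated because $g$ lies between
$1$ and $g^n$ for $n>0$.  A nontrivial convex subgroup has a positive
element, and therefore contains $z$.
\end{proof}

The main theorem of Linnell, Rhemtulla and Rolfsen
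\cite[Theorem 2.1]{LRR} characterizes the groups that have a discrete
order; it is Theorem \ref{Tmain} below.  To build such an order they
combine orders on $\langle z\rangle$, $Z(G)/\langle z\rangle$ and
$G/Z(G)$, where $Z(G)$ is the center.  The hard step is the
orderability of $G/Z(G)$, a theorem of Kokorin and Kopytov \cite{KK}
which they quote from \cite[Theorem 2.2.4]{MR}.  That theorem is also
used in the later proof that the isolator of a cyclic subgroup of an
orderable group is convex in some one-sided order
\cite[Lemma 2.2]{CZ}, a result credited there to Clay.  Another route
is available when the powers of $z$ are cofinal in $G$.  Then
$G/\langle z\rangle$ is cyclically ordered and torsion-free, and such
groups are orderable by the embedding theorem of \'Swierczkowski
\cite{Sw}; see Bell, Clay and Ghaswala \cite[Proposition 3.2]{BCG}.

The proof in Section \ref{Sorders} needs none of these results, and it
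forms no quotient group.  We attach a rational number $p/q$ to each
$g\notin\langle z\rangle$ and make $g$ positive when $g^q>z^p$.  One
elementary inequality shows that this works.  The only fact taken from
elsewhere is that the vector space $\mathbb{R}$ over $\mathbb{Q}$ has
a linear projection onto $\mathbb{Q}$.

The ingredients are classical.  The inequality \eqref{Emin} and the
function $\tau$ below come from the usual proof of H\"older's theorem
\cite{Ho} (see \cite[\S 2.2.4]{Na}), and we prove what we need about
them.  Separating an element into a real part and an infinitesimal
remainder is the idea behind \cite{Sw}.  Our cone extends the one
built in \cite[Lemma 3.4]{LRR} on the subgroup generated by $z$ and
the elements infinitesimal with respect to $z$.  What we add is the
single formula \eqref{Econe}, valid on the whole group, and its short
verification.

In Section \ref{Sright} we apply the same formula to a noncentral $z$
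and recover the theorem on discrete right orders
\cite[Theorem 3.5]{LRR}.  Section \ref{Sexamples} works out the
construction in three small cases.

\section{Discrete Orders}\label{Sorders}

\begin{Thm}[Linnell, Rhemtulla and Rolfsen]\label{Tmain}
\leavevmode
\begin{enumerate}
\item[(a)] The least positive element $z$ of a discretely ordered
group is central, the subgroup $\langle z\rangle$ is convex and
isolated, and $1\rightarrowtail\langle z\rangle$ is a jump.
\item[(b)] Let $G$ be orderable, and let $\langle z\rangle$ be an
infinite cyclic subgroup of $Z(G)$ that is isolated in $Z(G)$.  Then
$G$ has an order with least positive element $z$.
\end{enumerate}
\end{Thm}

Fix an ordered group $(G,<)$ and an element $z>1$, not necessarily
central.  For a rational number $r=p/q$ with $q>0$, we write
\[
g>z^r \quad\text{to mean}\quad g^q>z^p,
\]
and similarly for $\ge$, $=$, $\le$ and $<$.  This is only notation,
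and no roots of $z$ are assumed to exist.  It does not depend on the
fraction chosen for $r$, because positive powers are strictly
increasing maps.

\begin{Lem}\label{Ladd}
If $g\ge z^r$ and $h\ge z^s$, then $gh\ge z^{r+s}$, strictly so if
either hypothesis is strict.  The same is true with $\le$ in place of
$\ge$.
\end{Lem}

\begin{proof}
If $gh\ge hg$, then replacing a subword $gh$ by $hg$ never increases a
product, so $(gh)^q\ge h^qg^q$ for $q>0$.  If $hg\ge gh$, the opposite
replacements give $(gh)^q\ge g^qh^q$.  In either case
\begin{equation}\label{Emin}
(gh)^q\ge\min(g^qh^q,\,h^qg^q).
\end{equation}
Write $r=p/q$ and $s=p'/q$.  Both products on the right are at least
$z^{p+p'}$, and both are larger if either hypothesis is strict.  We
have not used $z>1$, so the argument applies to the reverse order as
well.
\end{proof}

Put
\[
\tau(g)=\sup\{r\in\mathbb{Q}\mid g\ge z^r\}\in[-\infty,\infty].
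\]
Since $z>1$, this value is characterized by the property that $g>z^r$
for all rational $r<\tau(g)$ and $g<z^r$ for all rational $r>\tau(g)$.
Hence $\tau(z^n)=n$ and $\tau(g^{-1})=-\tau(g)$, and Lemma \ref{Ladd}
gives
\begin{equation}\label{Etau}
\tau(gh)=\tau(g)+\tau(h)
\qquad\text{unless the summands are $\infty$ and $-\infty$.}
\end{equation}
Choose a $\mathbb{Q}$-linear map
$\lambda\colon\mathbb{R}\to\mathbb{Q}$ with $\lambda(1)=1$.  Set
$\phi(g)=\lambda(\tau(g))$ if $\tau(g)$ is finite, and $\phi(g)=0$
otherwise.  Define
\begin{equation}\label{Econe}
Q=\{g\in G\mid g>z^{\phi(g)}\},\qquad P=Q\cup\{z^n\mid n>0\}.
\end{equation}

\begin{Prop}\label{Pcone}
If $\langle z\rangle$ is isolated in $G$, then $P$ is the positive
cone of a right order with least positive element $z$.  Every element
that commutes with $z$ normalizes $P$.
\end{Prop}

\begin{proof}
As $\phi(g^{-1})=-\phi(g)$, we have $g<z^{\phi(g)}$ exactly when
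$g\in Q^{-1}$.  As $\langle z\rangle$ is isolated and $\phi(z^n)=n$,
we have $g=z^{\phi(g)}$ exactly when $g\in\langle z\rangle$.  So $G$
is the disjoint union of $Q$, $\langle z\rangle$ and $Q^{-1}$, and $P$
satisfies (2).

Suppose that $g,h\in Q\cup\langle z\rangle$ and that at least one of
them is in $Q$.  We claim that $gh\in Q$.  Since $g\ge z^{\phi(g)}$
and $h\ge z^{\phi(h)}$, neither $\tau(g)$ nor $\tau(h)$ is $-\infty$,
so \eqref{Etau} applies.  If both are finite, then
$\phi(gh)=\phi(g)+\phi(h)$ and the claim is Lemma \ref{Ladd}.
Otherwise $\tau(gh)=\infty$, and $gh>z^r$ for every $r$.

The claim gives (1).  It also gives $gz^{-1}\in P$ for all $g\in Q$,
so $z$ is the least positive element.  Finally, conjugation by an
element commuting with $z$ preserves $<$ and fixes $z$, so it
preserves $\tau$, $\phi$ and $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
(a) Conjugations preserve the order, so they fix its least positive
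element.  The rest is Lemma \ref{Lleast}.

(b) Take any order on $G$, reversed if necessary so that $z>1$.  If
$g^n\in\langle z\rangle$ with $n>0$, then all conjugates of $g$ have
the same $n$th power, so $g$ is central by uniqueness of roots.  Thus
$\langle z\rangle$ is isolated in $G$.  By Proposition \ref{Pcone},
the cone $P$ is invariant under conjugation and has least element $z$.
\end{proof}

\section{Discrete Right Orders}\label{Sright}

Following \cite{LRR}, call a right order \emph{lexicographic} if, for
each of its jumps $E\rightarrowtail F$, the subgroup $E$ is normal in
$F$ and $F/E$ is order isomorphic to a subgroup of $\mathbb{R}$.  We
use Conrad's criterion \cite[\S 4]{Co} (see also \cite[\S 7.4]{MR}): a
right order with cone $P$ is lexicographic if and only if, for all
$g,h\in P$, there is an $n>0$ with $g^nhg^{-1}\in P$.

Each element $c\ne1$ of an ordered group lies in $F\setminus E$ for
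exactly one jump $E\rightarrowtail F$, which we call the jump of $c$.
The first assertion of the next theorem can also be deduced from
\cite[Lemma 2.2]{CZ}.  For free groups and several related classes,
see also \cite{ADS}.

\begin{Thm}\label{Tright}
Let $(G,<)$ be an ordered group and let $1\ne z\in G$.  Then $z$ is
the least positive element of some right order on $G$ if and only if
$\langle z\rangle$ is isolated.  That right order can be taken
lexicographic if, in addition, $[z,F]\subseteq E$ for every jump
$E\rightarrowtail F$ of $<$.
\end{Thm}

\begin{proof}
Reversing $<$ if necessary, assume that $z>1$.  The first assertion is
Lemma \ref{Lleast} together with Proposition \ref{Pcone}.  For the
second we check Conrad's criterion for the cone \eqref{Econe}.  All
inequalities and jumps below refer to $<$.

Let $g,h\in P$.  If $g\in\langle z\rangle$, then $ghg^{-1}\in P$ by
Proposition \ref{Pcone}.  If $\tau(g)=\infty$, then $gh>1$ by
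\eqref{Etau}, so $g^3hg^{-1}=g\cdot g(gh)g^{-1}>g$, and this element
is in $Q$.  If $\tau(g)$ is finite and $\tau(h)=\infty$, then
$\tau(ghg^{-1})=\infty$, so $ghg^{-1}\in Q$.

There remains the case in which $g\in Q$ and both $\tau(g)$ and
$\tau(h)$ are finite.  Write $\phi(g)=p/q$ and $\phi(h)=p'/q$ with
$q>0$, so that $\phi(g^2hg^{-1})=(p+p')/q$.  Then $c=g^qz^{-p}>1$; let
$E\rightarrowtail F$ be its jump.  Conjugation by $c$ fixes $c$, and
conjugation by $z$ keeps $c$ in $F\setminus E$ because $[z,c]\in E$.
Hence $c$ and $z$ normalize $E$, and they commute modulo $E$.

The sequence $g^kz^{p'}g^{-k}$, $k\ge0$, is monotone.  So
$x=gz^{p'}g^{-1}$ lies between $z^{p'}$ and
$g^qz^{p'}g^{-q}=cz^{p'}c^{-1}$, and $x\in Ez^{p'}$ by convexity.  It
follows that $g^qx$ and $xg^q$ lie in $Ecz^{p+p'}$.  Every element of
$Ec$ is greater than $1$, so both products exceed $z^{p+p'}$.  Since
$(ghg^{-1})^q\ge x$, applying \eqref{Emin} to $g$ and $ghg^{-1}$ gives
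\[
(g^2hg^{-1})^q\ge\min(g^qx,\,xg^q)>z^{p+p'}.
\]
Thus $g^2hg^{-1}\in Q$.
\end{proof}

\begin{Cor}[{\cite[Theorem 3.5]{LRR}}]\label{Cright}
Let $C\rightarrowtail D$ be the jump of an element $z\ne1$ in an
ordered group $G$, and assume that $D/\langle z,C\rangle$ is
torsion-free.  Then $z$ is the least positive element of a right order
on $G$, which can be taken lexicographic if $[z,F]\subseteq E$ for all
jumps $E\rightarrowtail F$.
\end{Cor}

\begin{proof}
It suffices to show that $\langle z\rangle$ is isolated.  Let
$g^n=z^k$ with $n>0$.  Then $g\in D$ by convexity, so $g\in Cz^m$ for
some $m$ by the hypothesis.  As $z$ has infinite order modulo $C$, we
get $k=mn$.  Now $g^n=(z^m)^n$, and therefore $g=z^m$.
\end{proof}

\section{Examples}\label{Sexamples}

The first example shows why we compare powers of $g$, and not $g$
itself, with powers of $z$.  It also shows that the hypothesis of
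Theorem \ref{Tright} is strictly weaker than that of Corollary
\ref{Cright}.

\begin{Ex}
Order $\mathbb{Z}^2$ lexicographically, with the first coordinate
dominant, and let $z=(2,1)$.  Then $\langle z\rangle$ is isolated,
although $D/\langle z,C\rangle$ has order $2$.  Here
$\phi(m,n)=\tau(m,n)=m/2$, so $(m,n)\in Q$ when $2(m,n)>m(2,1)$, that
is, when $2n>m$.
\end{Ex}

The projection $\lambda$ matters only when $\tau$ has irrational
values.

\begin{Ex}
Give $\mathbb{Z}+\mathbb{Z}\sqrt2$ the dense order inherited from
$\mathbb{R}$, and let $z$ be the real number $1$.  Then $\tau$ is the
inclusion map.  If $\lambda(\sqrt2)=0$, then $\phi(m+n\sqrt2)=m$, and
$Q$ consists of the elements with $n>0$.
\end{Ex}

Lastly, $\phi$ cannot in general be replaced by a homomorphism defined
on all of $G$.

\begin{Ex}
In the integral Heisenberg group, the center is generated by a
commutator $z=[x,y]$, so every homomorphism to $\mathbb{Q}$ kills $z$.
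Order the elements $x^ly^mz^n$ lexicographically by $(l,m,n)$.  Then
$\tau$ is infinite outside $\langle z\rangle$, and \eqref{Econe}
returns the given order, which is already discrete.
\end{Ex}

\end{document}
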